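# A direct proof that holomorphic Jacobi manifolds integrate to holomorphic contact groupoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vitagliano and Wade proved that integrable holomorphic Jacobi manifolds correspond bijectively to source-simply connected holomorphic contact groupoids. We give a short proof of their full theorem. On the underlying real groupoid, we obtain the contact form by integrating a closed 1-form along the source fibres. The contact form then determines the complex structure. No integration theorem for multiplicative forms, Poisson structures or holomorphic Lie algebroids is used.

## 1. Statement and context

### 1.1 Definitions

Let $G\rightrightarrows X$ be a Lie groupoid with source $s$, target $t$ and multiplication $m(g,h)=gh$, defined when $s(g)=t(h)$. The base and the source fibres are Hausdorff, but $G$ need not be. We identify $X$ with the set of units, and call $G$ *source 1-connected* if its source fibres are connected and simply connected.

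The tangent groupoid $TG\rightrightarrows TX$ has product $v\cdot w=dm(v,w)$, which is linear in the pair $(v,w)$. The Lie algebroid is $A=\operatorname{Lie}(G)=\ker ds|_X$. A section $a$ of $A$ gives the right-invariant vector field $a^R(g)=a(t(g))\cdot 0_g$.

On a complex manifold we identify $T^{1,0}$ with the real tangent bundle. A *complex Lie groupoid* is a Lie groupoid with a complex structure $I:TG\to TG$ that is a groupoid morphism. Equivalently, $X$ is a complex submanifold and all structure maps are holomorphic. The complex structure of $X$ is then the only one for which the surjective submersion $t$ is holomorphic.

The next two definitions apply in both the real and the holomorphic category. Sections are always local.

A *Jacobi structure* $J=\{\cdot,\cdot\}$ on a line bundle $L\to X$ is a Lie bracket on its sheaf of sections that is a first-order differential operator in each argument. It makes the jet bundle $\mathfrak J^1L$ a Lie algebroid with a representation $\nabla$ on $L$, where
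$$[j^1\lambda,j^1\mu]=j^1\{\lambda,\mu\},\qquad \nabla_{j^1\lambda}\mu=\{\lambda,\mu\},$$
and the anchor of $j^1\lambda$ is the symbol of $\{\lambda,\cdot\}$. The Jacobi manifold is *integrable* if $\mathfrak J^1L$ is the Lie algebroid of a Lie groupoid in the same category. In the holomorphic case, the Leibniz rule extends the bracket and $\nabla$ to smooth sections. This gives a real Lie algebroid $(\mathfrak J^1L)_{\mathbb R}$ acting $\mathbb C$-linearly on $L$.

A *contact groupoid* is a Lie groupoid with a contact distribution $H\subset TG$ that is a subgroupoid containing $TX$. Its *core* is $L=(TG/H)|_X$. Right translation identifies $t^*L$ with $TG/H$ (Lemma 1), and $\lambda^R$ denotes the section corresponding to $t^*\lambda$. As on any contact manifold, each section of $TG/H$ is the class of a unique vector field preserving $H$. The commutator of these fields defines a Jacobi bracket $\{\cdot,\cdot\}_H$.

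A holomorphic Jacobi manifold $(X,L,J)$ has two associated spaces.

- The *Poissonization* is $P=L^*\smallsetminus 0$. A section $\lambda$ defines a function $\tilde\lambda$ on $P$, and the homogeneous holomorphic Poisson structure $\Pi$ is given by $\{\tilde\lambda,\tilde\mu\}_\Pi=\widetilde{\{\lambda,\mu\}}$. It is *integrable* if its cotangent algebroid comes from a complex Lie groupoid.
- The circle bundle $\widehat M=P/\mathbb R^\times$ carries the real line bundle $\widehat L$ whose sections are the real functions on $P$ that are $\mathbb R^\times$-homogeneous of degree one. The bracket of $\operatorname{Re}\Pi$ restricts to a real Jacobi structure $\widehat J$ on $\widehat L$.

Similarly, for a holomorphic contact groupoid, let $\Theta$ be the tautological 1-form on the symplectization $\widetilde G=(TG/H)^*\smallsetminus 0$. Since $d\operatorname{Re}\Theta$ is symplectic, $\ker\operatorname{Re}\Theta$ descends to a real contact structure $\widehat H$ on $\widehat G=\widetilde G/\mathbb R^\times$.

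### 1.2 The theorem

**Theorem** (Vitagliano–Wade [VW]).

**(A)** *The core $L$ of a holomorphic contact groupoid $(G,H)$ has a unique holomorphic Jacobi structure, called its differentiation, such that $\{\lambda^R,\mu^R\}_H=\{\lambda,\mu\}^R$. There is a canonical Lie algebroid isomorphism $\Phi_H:\operatorname{Lie}(G)\to\mathfrak J^1L$.*

**(B)** *Let $(X,L,J)$ be a holomorphic Jacobi manifold, and let $G$ be a source 1-connected real Lie groupoid with Lie algebroid $(\mathfrak J^1L)_{\mathbb R}$. Then $G$ has a unique complex structure making it a complex Lie groupoid with holomorphic Lie algebroid $\mathfrak J^1L$. It has a unique holomorphic contact groupoid structure $H$ that differentiates to $(L,J)$ with $\Phi_H=\mathrm{id}$.*

*Up to isomorphism, (A) and (B) are inverse bijections between source 1-connected holomorphic contact groupoids and integrable holomorphic Jacobi manifolds.*

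**(C)** *If one of the following is integrable, then all are:*
$$(X,L,J),\qquad (\mathfrak J^1L)_{\mathbb R},\qquad (P,\Pi),\qquad (\widehat M,\widehat L,4\widehat J),\qquad (\widehat M,\widehat L,\widehat J).$$

**(D)** *In the situation of (B), $(\widehat G,\widehat H)$ is a source 1-connected real contact groupoid that differentiates to $(\widehat M,\widehat L,4\widehat J)$.*

In [VW], $P$ also carries its Euler field and $\widehat L$ carries a Nijenhuis tensor. Integrability of these enriched objects is defined there as integrability of the underlying Poisson or Jacobi structure, so (C) is their statement.

The normalization $\Phi_H=\mathrm{id}$ is implicit in [VW], and uniqueness requires it. For example, take $J=0$ on the trivial line bundle over $\mathbb C$. Then $G=\mathfrak J^1L$ with fibrewise addition, and every $\ker(dy-c\,p\,dz)$ with $c\ne0$ induces the zero bracket.

### 1.3 Previous proofs, and what is new

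The real theorem is due to Crainic and Zhu [CZ] for trivial $L$, and to Crainic and Salazar [CS] in general. It builds on work of Kerbrat and Souici-Benhammadi, Libermann and Dazord; see also [BGG]. The proof in [CS] rests on the integration theorem for Spencer operators [CSS].

The proof in [VW] also uses that theorem. It develops multiplicative Atiyah tensors and their homogenization. It then integrates Poisson–Nijenhuis structures, holomorphic Poisson structures and their homogeneous versions, and finally descends from the Poissonization.

The shortest alternative I can assemble from the literature combines two general theorems:

1. the integration of holomorphic Lie algebroids [LSX], which gives the complex structure;
2. an integration theorem for multiplicative forms ([BC], [CSS], [DE], or the holomorphic version [BDN, Theorem 5.5]), which gives the form.

One must then still prove nondegeneracy, and either prove holomorphy or descend from $P$. The explicit formulas of [CMS] concern local groupoids and are proved through the tangent Lie algebroid.

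The theorem is not new. What is new is a proof that needs neither of these two general theorems. It rests on two observations.

- The contact form satisfies $\theta(R_\lambda)=\lambda^R$ and $\mathcal L_{R_\lambda}\theta=0$, where $R_\lambda=(j^1\lambda)^R$. Cartan's formula reduces these equations to finding a primitive of a closed 1-form on each source fibre. Multiplicativity, nondegeneracy and uniqueness then need checking only at the units.
- These equations make sense on the real groupoid, and their solution produces the complex structure: $T^{0,1}G=\ker\theta\cap\ker d\theta$.

Several ingredients are borrowed. Lemma 1, the operator $D$ and the map $\Phi_H$ in §2 follow [CS] and [CSS], and are proved again here. Integration along source fibres is the classical way to integrate a 1-cocycle. Recovering a complex structure from the kernel of a complex form is familiar for holomorphic symplectic forms [BK, BDV].

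Beyond basic calculus on manifolds and the definitions above, we use three textbook results.

- **Lie I** [MM]. An integrable real Lie algebroid has a source 1-connected integration.
- **Lie II** [MM]. If $G$ is source 1-connected, every morphism $\operatorname{Lie}(G)\to\operatorname{Lie}(G')$ of real Lie algebroids integrates to a unique morphism $G\to G'$. In particular, representations integrate.
- **Newlander–Nirenberg** [NN]. An almost complex structure whose $(0,1)$-bundle is involutive is a complex structure.

## 2. Differentiation

This section holds verbatim in the real and the holomorphic category.

**Lemma 1.** *Let $H\subset TG$ be a hyperplane field that is a subgroupoid containing $TX$. Then $L=(TG/H)|_X$ is a representation of $G$, and $H$ is the kernel of a canonical 1-form $\theta$ with values in $s^*L$ satisfying*
$$\theta(v\cdot w)=h^{-1}\theta(v)+\theta(w)\qquad(v\in T_gG,\ w\in T_hG\text{ composable}).\tag{1}$$
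*Conversely, every nowhere-zero form satisfying (1), with values in a rank-one representation, arises in this way from its kernel.*

*Proof.* Given $g$, choose $a\in A_{t(g)}\smallsetminus H$. Then $a\cdot0_g\notin H$, since otherwise $a=(a\cdot 0_g)\cdot 0_{g^{-1}}\in H$. So $H$ is transverse to the source fibres and, by inversion, to the target fibres.

Put $N=TG/H$. Right translation on $\ker ds$ and left translation on $\ker dt$ therefore induce isomorphisms $r_h:N_g\to N_{gh}$ and $l_g:N_h\to N_{gh}$. Any composable pair $(v,w)$ is the sum of a pair in $\ker ds\times\ker dt$ and a composable pair in $H\times H$. Hence
$$[v\cdot w]=r_h[v]+l_g[w].$$
Applying this to $(v\cdot w)\cdot z=v\cdot(w\cdot z)$ with $v,z\in H$ shows that $l$ and $r$ commute. So $g\ell=r_g^{-1}l_g\ell$ defines a representation on $L$, and $\theta(v)=l_g^{-1}[v]$ satisfies (1).

Conversely, applying (1) to $\xi\cdot\xi=\xi$ for $\xi\in TX$ gives $\theta|_{TX}=0$. Then (1) shows that $\ker\theta$ is closed under products and inverses. Taking $v=0_g$ or $w=0_h$ in (1) shows that the construction returns the given form and representation. ∎

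We identify $TG/H$ with $s^*L$ through $\theta$, so that
$$\lambda^R(g)=g^{-1}\lambda(t(g)).$$
Lie derivatives of $s^*L$-valued forms along vector fields in $\ker ds$ are well defined, because the flows preserve $s$. Whenever we write $d$, we use a local frame of $L$, pulled back by $s$.

**Proof of (A).** Let $a$ be a section of $A$, and put
$$\lambda=\theta(a),\qquad Da=(\mathcal L_{a^R}\theta)|_{TX}.$$
The flow of $a^R$ satisfies $\phi_\tau(g)=\phi_\tau(t(g))\,g$. So for $w\in T_gG$, equation (1) gives
$$(\phi_\tau^*\theta)(w)=g^{-1}(\phi_\tau^*\theta)(dt\,w)+\theta(w).$$
Differentiating this, and also applying (1) to $a\cdot 0_g$, we obtain
$$(\mathcal L_{a^R}\theta)_g=g^{-1}(t^*Da)_g,\qquad \theta(a^R)=\lambda^R.\tag{2}$$

Using the inclusion $T^*X\otimes L\subset\mathfrak J^1L$, define
$$\Phi_H(a)=j^1\lambda-Da.$$
In a frame, where $j^1\lambda=(\lambda,d\lambda)$, Cartan's formula gives $\Phi_H(a)=(\theta(a),-\iota_ad\theta|_{TX})$. Thus $\Phi_H$ is a vector bundle map.

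It is injective. Suppose $\Phi_H(a)$ vanishes at $x$. Then $\lambda=0$ and $Da=d\lambda$ at $x$. Since $\lambda(x)=0$, also $d\lambda^R=t^*d\lambda$ at $x$. By (2),
$$\iota_{a(x)}d\theta=t^*Da-d\lambda^R=0\quad\text{on }T_xG.$$
As $a(x)\in H$ and $H$ is contact, $a(x)=0$.

It is also surjective. Let $n=\dim X$. The subspace $T_xX\subset H_x$ is isotropic for $d\theta$, so $\dim G\ge2n+1$. Hence $\operatorname{rank}A\geq n+1=\operatorname{rank}\mathfrak J^1L$.

By (2), for any sections $a$ of $A$ and $\lambda$ of $L$,
$$\Phi_H(a)=j^1\lambda\quad\Longleftrightarrow\quad\theta(a^R)=\lambda^R\ \text{ and }\ \mathcal L_{a^R}\theta=0.\tag{3}$$
Put $a_\lambda=\Phi_H^{-1}(j^1\lambda)$ and define $\{\lambda,\mu\}=\theta([a_\lambda,a_\mu])$. By (3), $a_\lambda^R$ is the contact vector field of $\lambda^R$, and
$$\{\lambda^R,\mu^R\}_H=\theta([a_\lambda^R,a_\mu^R])=\{\lambda,\mu\}^R=a_\lambda^R(\mu^R).$$
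Since $\lambda\mapsto\lambda^R$ is injective, this is a Lie bracket, and it is the only one with the required property. The last expression shows that $\{\lambda,\cdot\}$ has order one, with symbol the anchor of $a_\lambda$.

Finally, $[a_\lambda^R,a_\mu^R]$ preserves $\theta$, so (3) gives $[a_\lambda,a_\mu]=a_{\{\lambda,\mu\}}$. The $a_\lambda$ span $A$, so $\Phi_H$ is a Lie algebroid isomorphism. ∎

## 3. Integration

We prove (B). At the outset $G$ is only a real Lie groupoid, and forms on it are real-linear. The letters $\lambda,\mu$ denote holomorphic sections of $L$.

By Lie II, $\nabla$ integrates to a $\mathbb C$-linear representation of $G$ on $L$. Put
$$\lambda^R(g)=g^{-1}\lambda(t(g)),\qquad R_\lambda=(j^1\lambda)^R.$$
The definitions of the bracket and of $\nabla$ give
$$[R_\lambda,R_\mu]=R_{\{\lambda,\mu\}},\qquad R_\lambda(\mu^R)=\{\lambda,\mu\}^R.\tag{4}$$
The map $j^1_{t(g)}\lambda\mapsto R_\lambda(g)$ is a linear isomorphism from $\mathfrak J^1_{t(g)}L$ onto $\ker d_gs$.

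### Step 1. The form

*There is a smooth $s^*L$-valued 1-form $\theta$ on $G$ such that, for all $\lambda$,*
$$\theta(R_\lambda)=\lambda^R,\qquad \mathcal L_{R_\lambda}\theta=0,\qquad\theta|_{TX}=0.\tag{5}$$

Call a locally defined form $\eta$ *admissible* if $\eta(R_\lambda)=\lambda^R$ for all $\lambda$. This just prescribes $\eta$ on $\ker ds$, so admissible forms exist locally.

Two admissible forms differ by a form $\beta$ vanishing on $\ker ds$. Along $s^{-1}(x)$, such a $\beta$ is a function with values in the fixed vector space $V_x=\operatorname{Hom}_{\mathbb R}(T_xX,L_x)$. Since the flow of $R_\lambda$ preserves $s$, the form $\mathcal L_{R_\lambda}\beta$ is the ordinary derivative of this function along $R_\lambda$.

Let $\eta$ be admissible. By (4),
$$(\mathcal L_{R_\lambda}\eta)(R_\mu)=R_\lambda(\mu^R)-\{\lambda,\mu\}^R=0,$$
so $\mathcal L_{R_\lambda}\eta$ is such a $V_x$-valued function. By Cartan's formula,
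$$\mathcal L_{R_\lambda}\eta=\iota_{R_\lambda}d\eta+d\lambda^R.$$
Its value at $g$ therefore depends only on $j^1_{t(g)}\lambda$, that is, only on $R_\lambda(g)$, and it does so linearly. Hence
$$\kappa_\eta(R_\lambda)=\mathcal L_{R_\lambda}\eta$$
defines a $V_x$-valued 1-form $\kappa_\eta$ along $s^{-1}(x)$, depending smoothly on $x$. This form is closed:
$$d\kappa_\eta(R_\lambda,R_\mu)=\mathcal L_{R_\lambda}\mathcal L_{R_\mu}\eta-\mathcal L_{R_\mu}\mathcal L_{R_\lambda}\eta-\mathcal L_{[R_\lambda,R_\mu]}\eta=0.$$

Write $d_s$ for the derivative along source fibres. Then $\kappa_{\eta+\beta}=\kappa_\eta+d_s\beta$. So the second equation of (5), for $\theta=\eta+\beta$, reads
$$d_s\beta=-\kappa_\eta.$$
This is an equation along each fibre, and its solutions $\eta+\beta$ do not depend on the choice of $\eta$. By the Poincaré lemma, on a small ball in the fibre there is exactly one solution with a given admissible value at a given point.

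At the unit $x$, prescribe the admissible value that vanishes on $T_xX$. Since $s^{-1}(x)$ is connected and simply connected, this solution continues uniquely to the whole fibre. This defines $\theta$ on $G$.

For smoothness, take a chart $U\times B$ carrying an admissible $\eta$, where $B$ is a ball and $s$ is the projection to $U$. In this chart,
$$(\theta-\eta)(x,b)=(\theta-\eta)(x,b_0)-\int_{b_0}^{b}\kappa_\eta|_{\{x\}\times B}.$$
Taking $(x,b_0)$ to be the unit shows that $\theta$ is smooth near $X$. The formula also shows that smoothness near one point of $\{x\}\times B$ implies smoothness near all of them. The fibres are connected, so $\theta$ is smooth everywhere. This proves (5).

Call a finite composite of local flows of the fields $R_\lambda$ a *transport*. Every transport $\phi$ satisfies
$$s\circ\phi=s,\qquad\phi(gh)=\phi(g)h,\qquad\phi^*\theta=\theta.$$
The $R_\lambda$ span $\ker ds$, so the orbits of the transports are open in the source fibres. By connectedness, **every arrow $g$ is the image of the unit $s(g)$ under a transport.**

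### Step 2. Multiplicativity

For a transport $\phi$ we have $d\phi(v\cdot w)=d\phi(v)\cdot w$. So replacing $v$ by $d\phi(v)$ changes none of the three terms of (1), and we may assume that $g$ is a unit.

Write $v=\xi+R_\lambda(g)$ with $\xi\in TX$. By linearity of the product,
$$v\cdot w=\xi\cdot w+R_\lambda(g)\cdot0_h=w+R_\lambda(h).$$
Thus $\theta(v\cdot w)=\theta(w)+\lambda^R(h)=\theta(w)+h^{-1}\theta(v)$, which is (1).

### Step 3. The form at a unit

Fix a holomorphic frame of $L$ over an open set $U$, so that $\theta$ becomes a complex-valued form on $s^{-1}(U)$. For $x\in U$, the space
$$T_xG=T_xX\oplus\mathfrak J^1_xL$$
has a natural complex structure $I_0$. By (5) and Cartan's formula,
$$\iota_{R_\lambda}d\theta=-d\lambda^R.\tag{6}$$
Together with (4) and $\theta|_{TX}=0$, this gives at $x$
$$\theta(\xi+j^1\lambda)=\lambda,\qquad d\theta(\xi+j^1\lambda,\ \xi'+j^1\mu)=d\mu(\xi)-d\lambda(\xi')+\{\lambda,\mu\}.$$
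So $\theta_x$ is complex-linear and $d\theta_x$ is complex-bilinear for $I_0$.

Moreover, $d\theta_x$ is nondegenerate on $\ker\theta_x$. Suppose $\xi+j^1_x\lambda$ lies in its radical, so that $\lambda(x)=0$. Pairing with all $\xi'$ gives $d_x\lambda=0$, hence $j_x^1\lambda=0$. Pairing with all $j^1_x\mu$ such that $\mu(x)=0$ then gives $\xi=0$.

### Step 4. The complex structure

Extend $\theta$ and $d\theta$ complex-linearly to $TG\otimes\mathbb C$. On $s^{-1}(U)$, define
$$K=\{\zeta\in TG\otimes\mathbb C:\ \theta(\zeta)=0,\ \iota_\zeta d\theta=0\}.$$
By Step 3, at a unit $K$ is exactly the $(0,1)$-space of $I_0$. Transports preserve $K$, so $TG\otimes\mathbb C=K\oplus\overline K$ everywhere. In particular $K$ has constant rank, so it is a smooth subbundle.

Thus $K$ is the $(0,1)$-bundle of an almost complex structure $I$ that is transport-invariant and equals $I_0$ at the units. These two properties determine $I$. So $I$ does not depend on the frame and is defined on all of $G$.

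Let $\zeta,\zeta'$ be sections of $K$. Then $\mathcal L_\zeta\theta=0$, so $\iota_{[\zeta,\zeta']}=[\mathcal L_\zeta,\iota_{\zeta'}]$ annihilates both $\theta$ and $d\theta$. Hence $K$ is involutive, and $I$ is a complex structure.

By the definition of $K$, the form $\theta$ has type $(1,0)$ and $d\theta$ has type $(2,0)$. So $\theta$ is holomorphic. It is a contact form at the units by Step 3, and hence everywhere by transport.

### Step 5. The structure maps are holomorphic

The unit map is holomorphic by the definition of $I_0$. The map $ds$ is complex-linear at the units, and hence everywhere by transport.

By (6), $d\lambda^R$ vanishes on $K$, so every $\lambda^R$ is holomorphic. Taking $\lambda$ to be a frame $e$ shows that the representation on $L$ is holomorphic. For a holomorphic function $f$ we have $f\circ t=(fe)^R/e^R$, so $t$ is holomorphic.

The composable pairs therefore form a complex manifold, and on it $m^*\theta$ is holomorphic by (1). So any $(0,1)$-vector $\zeta$ annihilates both $m^*\theta$ and $m^*d\theta$. Since $m$ is a submersion, $dm(\zeta)\in K$. Thus $m$ is holomorphic. Inversion is holomorphic by the implicit function theorem.

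The fields $R_\lambda$ preserve $I$, so the $j^1\lambda$ are holomorphic sections of $\operatorname{Lie}(G)$. They contain local frames, so $\operatorname{Lie}(G)=\mathfrak J^1L$ as holomorphic Lie algebroids.

By Step 2 and Lemma 1, $H=\ker\theta$ makes $G$ a holomorphic contact groupoid with core $L$. Comparing (5) with (3) gives $\Phi_H=\mathrm{id}$. The induced bracket $\theta([j^1\lambda,j^1\mu])$ is the given one.

### Step 6. Uniqueness and the bijection

Any complex structure as in (B) equals $I_0$ at the units and makes the $R_\lambda$ holomorphic. It is therefore transport-invariant, so it equals $I$.

Any $H'$ as in (B) is transport-invariant by (3), and at a unit $x$ it equals $T_xX\oplus\{j^1_x\lambda:\lambda(x)=0\}$. So $H'=H$.

By Lie I and Steps 1–5, every integrable holomorphic Jacobi manifold is the differentiation of a source 1-connected holomorphic contact groupoid. By (A), every differentiation is integrable.

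Finally, suppose two such groupoids have isomorphic differentiations. Through the maps $\Phi_H$, this gives an isomorphism of their Lie algebroids. Lie II integrates it to an isomorphism of real Lie groupoids, which preserves $I$ and $H$ by the uniqueness just proved. This completes (B). ∎

## 4. The Poissonization and the circle bundle

Write $A=\mathfrak J^1L$. The representation $\nabla$ gives an action of $A$ on $P$, in which $j^1\lambda$ acts by the vector field $Y_\lambda$ with $Y_\lambda\tilde\mu=\widetilde{\{\lambda,\mu\}}$. This action commutes with $\mathbb C^\times$, so it descends to $\widehat M$.

For $Q=P$ or $Q=\widehat M$, let $A\ltimes Q$ be the action algebroid. This is the pull-back of $A$ to $Q$, with anchor given by the action and bracket extending that of $A$.

Put $\hat\lambda=\operatorname{Re}\tilde\lambda$, a section of $\widehat L$. The bivector $\Pi$ has type $(2,0)$, and the $(1,0)$-part of $d\hat\lambda$ is $\frac12d\tilde\lambda$. Hence
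$$\{\hat\lambda,\hat\mu\}_{4\widehat J}=\operatorname{Re}\{\tilde\lambda,\tilde\mu\}_\Pi=\widehat{\{\lambda,\mu\}}=Y_\lambda\hat\mu.\tag{7}$$

There are Lie algebroid isomorphisms, the first holomorphic and the second real:
$$A\ltimes P\cong (T^*P)_\Pi,\quad j^1\lambda\mapsto d\tilde\lambda;\qquad\quad A\ltimes\widehat M\cong(\mathfrak J^1\widehat L)_{4\widehat J},\quad j^1\lambda\mapsto j^1\hat\lambda.\tag{8}$$
Indeed, in a frame with fibre coordinate $c\neq0$ we have $d\tilde\lambda=\lambda\,dc+c\,d\lambda$, so the first map is a vector bundle isomorphism. So is the second: taking real parts identifies complex-linear covectors with real ones, and the 1-jet of a section of $\widehat L$ is equivalent to its differential as a function on $P$. Both maps preserve anchors and brackets on the spanning sections $j^1\lambda$, by the definition of $\Pi$ and by (7).

**Proof of (C).** By Lie I and (B), the first two conditions are equivalent. The last two are equivalent because multiplication by $4$ is an isomorphism $(\widehat L,4\widehat J)\to(\widehat L,\widehat J)$.

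Suppose $A$ is integrable, and take $G$ as in (B). It acts holomorphically on $L$, hence on $P$ by $g\epsilon=\epsilon\circ g^{-1}$, and hence on $\widehat M$. The action groupoid $G\ltimes Q$, with arrows $(g,q):q\to gq$, integrates $A\ltimes Q$. It is a complex Lie groupoid when $Q=P$. By (8), both $\Pi$ and $4\widehat J$ are integrable.

Conversely, suppose that one of these is integrable. By (8) and Lie I, the corresponding $A\ltimes Q$ has a source 1-connected real integration $\Gamma$. Let $C$ be the structure group of the principal bundle $Q\to X$, namely $\mathbb C^\times$ or $\mathbb C^\times/\mathbb R^\times$. It acts on $A\ltimes Q$ by the automorphisms $(a,q)\mapsto(a,cq)$.

Apply Lie II to the groupoid $C\times\Gamma\rightrightarrows C\times Q$, in which $C$ is only a parameter space. We obtain a smooth map $C\times\Gamma\to\Gamma$. By the uniqueness in Lie II, it is an action by groupoid automorphisms.

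The source map $\Gamma\to Q$ is equivariant, so this action is principal: each local section $\sigma$ of $Q\to X$ gives a slice $s^{-1}(\operatorname{im}\sigma)$. Hence $\Gamma/C\rightrightarrows X$ is a Lie groupoid, in which classes are multiplied by choosing composable representatives. Its source fibres are those of $\Gamma$. Its right-invariant vector fields correspond to the $C$-invariant sections of $A\ltimes Q$, which are the sections of $A$. So $\Gamma/C$ integrates $(\mathfrak J^1L)_{\mathbb R}$. ∎

**Proof of (D).** The identification $TG/H=s^*L$ gives
$$\widetilde G=G\ltimes P,\qquad \widehat G=G\ltimes\widehat M,\qquad\Theta_{(g,\epsilon)}=\epsilon\circ\theta_g.$$
In particular, $\widehat G$ has the same source fibres as $G$.

The distribution $\widehat H$ is the kernel of the $s^*\widehat L$-valued form $\hat\theta$ obtained by pulling $\theta$ back to $\widehat G$ and composing with
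$$L_x\to\widehat L_{[\epsilon]},\qquad \ell\mapsto\operatorname{Re}\langle\,\cdot\,,\ell\rangle.$$
These maps are equivariant for the natural representation of $\widehat G$ on $\widehat L$. So $\hat\theta$ inherits (1), and $(\widehat G,\widehat H)$ is a real contact groupoid by Lemma 1.

The section $j^1\lambda$ of $A\ltimes\widehat M$ has right-invariant field $(R_\lambda,0)$. By (5), this field preserves $\hat\theta$ and satisfies $\hat\theta(R_\lambda,0)=\hat\lambda^R$. By the real case of (3), $\Phi_{\widehat H}$ is the second isomorphism in (8). The induced bracket of $\hat\lambda$ and $\hat\mu$ is therefore
$$\hat\theta([j^1\lambda,j^1\mu])=\widehat{\{\lambda,\mu\}}.$$
The jets $j^1\hat\lambda$ span $\mathfrak J^1\widehat L$, so by (7) this bracket is $4\widehat J$. ∎

**Remark.** With all references to complex structures deleted, §2 and Steps 1, 2, 3 and 6 also prove the real correspondence of [CZ, CS].
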